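# Rainbow versions of the theorems of Ore and Chvátal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joos and Kim proved that any $n$ graphs on the same $n$ vertices, each of minimum degree at least $n/2$, have a rainbow Hamilton cycle. We prove that for large $n$ it suffices that each graph satisfies Ore's condition. This answers a question of Bradshaw and of Li, Li and Li for all large $n$. We also prove two rainbow versions of Chvátal's theorem. One uses the exact degree condition and $n+2$ graphs. The other uses $n$ graphs and an additive error $O(\log n)$ in the condition.

## 1. Introduction

Let $G_1,\dots,G_N$ be graphs on a common set $V$ of $n\ge3$ vertices. We call the indices *colours*. A graph on $V$ is *rainbow* if its edges can be given distinct colours so that each edge of colour $c$ lies in $G_c$. Joos and Kim [9] proved that if $N=n$ and every $G_c$ has minimum degree at least $n/2$, then there is a rainbow Hamilton cycle.

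An *Ore graph* is an $n$-vertex graph in which $d(u)+d(v)\ge n$ for all distinct non-adjacent $u,v$. Ore graphs are Hamiltonian [15]. Bradshaw [4] and Li, Li and Li [10] asked whether any $n$ Ore graphs have a rainbow Hamilton cycle. The survey [16] records this problem and the analogous one for Pósa's degree sequence condition.

### Previous results

Under minimum degree conditions, the Joos–Kim theorem now has robust [1], stability [6, 7] and asymptotic prescribed-pattern [3] versions. The best results on the Ore problem that we know of are the following.

* Li, Li and Li [10] proved that $n$ Ore graphs have a rainbow Hamilton path.
* Li and Luo [11] proved that $n$ Ore graphs have either a rainbow Hamilton cycle or a rainbow Hamilton path between every two vertices.
* Put $d_*(v)=\min_c d_{G_c}(v)$. Liu, Chen and Ma [12] obtained a rainbow Hamilton cycle under the stronger hypothesis that $d_*(u)+d_*(v)\ge n$ whenever $uv$ is missing from some $G_c$. For 2-connected graphs, Chen and Chen [5] require this only for pairs at rainbow distance at most two.

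Conditions on $d_*$ tie together the degrees in different graphs, whereas Ore's condition does not. For example, let $G_c$ consist of cliques on $S_c$ and $V\setminus S_c$, together with two edges from each vertex of $S_c$ to the other clique. This is an Ore graph. If the sets $S_c$ have size $n/3$ and cover $V$, then $d_*(v)\le n/3+1$ for every $v$.

### New results

**Theorem 1.** *There is $n_0$ such that, for $n\ge n_0$, any $n$ Ore graphs on the same $n$ vertices have a rainbow Hamilton cycle.*

Both the number of graphs and the degree sum are best possible.

For $0\le s\le n-3$, say that a graph with degree sequence $\delta_1\le\dots\le\delta_n$ satisfies $(\mathrm C_s)$ if
$$\delta_j>j+s\quad\text{or}\quad \delta_{n-j-s}\ge n-j\qquad\text{for every }1\le j<(n-s)/2 .$$
Thus $(\mathrm C_0)$ is Chvátal's condition [8], the weakest monotone degree sequence condition that forces a Hamilton cycle. It follows from each of the conditions of Dirac, Ore and Pósa. For general $s$, it is the classical condition for a Hamilton cycle through $s$ prescribed edges (see [2]).

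**Theorem 2.** *For every $n\ge3$, any $n+2$ graphs on the same $n$ vertices, each satisfying Chvátal's condition, have a rainbow Hamilton cycle.*

**Theorem 3.** *Let $30\ln n\le s\le n-3$. Any $n$ graphs on the same $n$ vertices, each satisfying $(\mathrm C_s)$, have a rainbow Hamilton cycle.*

No relation between the different graphs is assumed in these theorems. We do not settle the Ore problem for small $n$, and we do not know whether $n$ graphs suffice in Theorem 2.

### Notation and methods

A *pair* is an edge of the complete graph $K_V$. Paths, cycles and linear forests (disjoint unions of paths) are subgraphs of $K_V$. We write $N_c$ and $d_c$ for neighbourhoods and degrees in $G_c$, and put $L(e)=\{c:e\in G_c\}$. A *colouring* of a set of pairs gives them distinct colours, with the colour of $e$ in $L(e)$. Unused colours are *spare*.

Given a Hamilton cycle $x_1\dots x_nx_1$ and $i\in[n-1]$, the *switch at $i$* replaces $x_nx_1$ and $x_ix_{i+1}$ by $x_1x_{i+1}$ and $x_ix_n$. The result is a Hamilton cycle, namely the same one if $i\in\{1,n-1\}$.

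This switch is classical, and it is used with two spare colours in [9, 11]. Colour absorption was developed by Montgomery, Müyesser and Pehova [14]. The extremal configurations in Section 5 are those found by Cheng and Staden [6] in the minimum degree setting.

Section 2 proves Theorems 2 and 3. Sections 3–6 prove Theorem 1 and are independent of Section 2.

## 2. Degree sequences

**Proposition 4.** *Let $F$ be a linear forest with $e(F)\le s\le n-3$. Given $n-e(F)+2$ graphs satisfying $(\mathrm C_s)$, there is a Hamilton cycle $C\supseteq F$ such that $E(C)\setminus E(F)$ has a colouring.*

Theorem 2 is the case $s=0$.

*Proof.* Taking $j=1$ in $(\mathrm C_s)$ shows that every graph has minimum degree greater than $s$.

A *configuration* is a Hamilton cycle $C\supseteq F$ with an arbitrary injective assignment of colours to $E(C)\setminus E(F)$. Exactly two colours are spare. An edge $uv$ that is assigned colour $c$ is a *gap* if $uv\notin G_c$. Its *value* is then $\max\{d_c(u),d_c(v)\}$.

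Suppose every configuration has a gap. Choose a configuration, a spare colour $f$, and a gap $ab$ of least value, with colour $c$ and value $k=d_c(a)$. Make these choices so that, in order of priority,

1. $k$ is maximum;
2. the number of gaps of value $k$ is minimum;
3. $\ell=d_f(b)$ is maximum.

For a spare colour $h$, let $h'$ be the other spare colour. For both spare colours $h$,
$$d_h(a)\le k\quad\text{and}\quad d_h(b)\le \ell. \tag{1}$$
The first inequality holds because we could assign $h$ to $ab$, and the second follows from rule 3.

Write $C=x_1\dots x_nx_1$ with $x_1=a$ and $x_n=b$. Fix a set $\Omega\subseteq[n-1]$ of $n-1-s$ indices $i$ with $x_ix_{i+1}\notin F$. For each spare colour $h$, put
$$S_h=\{i\in\Omega: x_i\in N_h(b)\text{ or }d_h(x_i)>k\},\qquad U_h=\Omega\setminus S_h .$$
In particular $|S_f|\ge\ell-s$.

Let $i\in S_h$. Switch at $i$, and assign $c$ to $ax_{i+1}$ and $h$ to $x_ib$. The edge $x_ib$ is not a gap of value at most $k$, and $ax_{i+1}$ is not a gap of value less than $k$. By rules 1 and 2, $ax_{i+1}$ is a gap of value exactly $k$, and the new configuration is again optimal for these two rules. The colour $h'$ is still spare. Using rule 3, we obtain
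$$i\in S_h\ \Longrightarrow\ x_{i+1}\notin N_c(a)\ \text{ and }\ d_{h'}(x_{i+1})\le\ell . \tag{2}$$
Hence $|U_h|\ge k-s$ for both spare colours.

Now choose $h$ with $|U_h|\ge|U_{h'}|$, and put $p=|U_{h'}|$ and $q=|S_{h'}|$. Then
$$p+q=n-1-s,\qquad k\le p+s,\qquad \ell\le |S_f|+s\le q+s .$$
The following hold in $G_h$.

* At least $p$ vertices other than $b$ have degree at most $p+s$, namely the $x_i$ with $i\in U_h$.
* At least $q$ vertices other than $a$ have degree at most $q+s$, by (2) applied to $S_{h'}$.
* By (1), $d_h(a)\le p+s$ and $d_h(b)\le q+s$.

Let $j=\min\{p,q\}$, so $j<(n-s)/2$. The third statement and the minimum degree give $j\ge1$. The three statements give $\delta_j\le j+s$. They also give $\max\{p,q\}+1=n-j-s$ vertices of degree at most $\max\{p,q\}+s=n-j-1$. This contradicts $(\mathrm C_s)$. ∎

*Proof of Theorem 3.* Apply $(\mathrm C_s)$ with $j=\lceil (n-s)/2\rceil-1$. In either alternative, at least $(n+s)/2$ vertices have degree at least $(n+s)/2$. So if $V'\subseteq V$ omits fewer than $s$ vertices, then in each $G_c[V']$ more than half of the vertices have degree greater than $|V'|/2$. Consequently:

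(a) any two of the graphs share an edge inside $V'$;

(b) each graph contains at least a quarter of the pairs in $V'$.

Let $Q$ be a set of at least $3n/4$ colours. We construct an *absorber for $Q$*. By (b) and averaging, choose disjoint pairs $e_0,e_1,\dots,e_r$ successively, so that each $L(e_j)$ covers at least a quarter of the colours of $Q$ not yet covered. Stop when $Q$ is covered, and let $Q_j\ne\emptyset$ be the set of colours of $Q$ first covered by $L(e_j)$. Then
$$r\le\log_{4/3}n\le3.5\ln n<n/8\le|Q_0|.$$

For $j\in[r]$, choose $c_j\in Q_j$ and distinct colours $g_j\in Q_0$. By (a), choose further disjoint pairs $e'_j\in G_{c_j}\cap G_{g_j}$. Colour $e_j$ with $c_j$ and $e_j'$ with $g_j$, and leave $e_0$ uncoloured.

The whole absorber can be coloured using its own $2r$ colours and any one further colour $c\in Q$. If $c\in Q_0$, put $c$ on $e_0$. If $c\in Q_j$ with $j\ge1$, put $c$ on $e_j$, $c_j$ on $e'_j$, and $g_j$ on $e_0$.

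Construct an absorber for $[n]$, and then a vertex-disjoint absorber for the set of colours not used by the first. Together they have at most $28\ln n+4\le s$ vertices, so (a) and (b) apply throughout. Their union is a matching $F$ that uses $e(F)-2$ colours.

Apply Proposition 4 to $F$ and the remaining $n-e(F)+2$ colours. Two colours are left over, and each absorber takes one of them. ∎

## 3. Completing a forest in Ore graphs

From now on, $G_1,\dots,G_n$ are Ore graphs and $n$ is large.

**Lemma 5.** *Let $G$ be an Ore graph and put $\xi(x)=d(x)-n/2$.*

(a) *We have $\sum_x\xi(x)^2\le(n/2-1)\sum_x\xi(x)$. In particular, $e(G)\ge n^2/4$.*

(b) *If $G$ has a vertex of degree at most $n/20$, then $e(G)\ge0.45n^2$.*

*Proof.* Put $h=n/2-1$. Degrees in the complement are $\bar d=h-\xi$, and $\bar d(u)+\bar d(v)\le2h$ for every non-edge $uv$. Summing over the non-edges gives $\sum\bar d^{\,2}\le h\sum\bar d$, which is (a). In (b), the vertex has at least $0.95n-1$ non-neighbours, each of degree at least $0.95n$. ∎

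Ore's condition leaves no slack with which to protect an absorber. The next lemma shows that an evenly distributed forest can nevertheless be kept almost entirely. Its case $m=1$ gives the result of Li and Luo quoted above.

**Lemma 6.** *Let $F_0$ be a linear forest with $m$ edges, let $e^*\in E(F_0)$, and let $F_0-e^*$ be coloured. Suppose that $\Delta\ge0$ and*
$$\sum_{x\in N_c(v)}d_{F_0}(x)\le\frac{2m}{n}\,d_c(v)+\Delta\qquad\text{for all }v\in V,\ c\in[n]. \tag{3}$$
*If there is no rainbow Hamilton cycle, then there are a Hamilton cycle $C$ through $e^*$ and a colouring of $C-e^*$ in which all but at most $\Delta+\sqrt{2m}$ edges of $F_0-e^*$ appear with their original colours.*

*Proof.* Let $F$ be a spanning linear forest containing $e^*$, with $F-e^*$ coloured. If $F$ has $t$ components, then $t+1\ge2$ colours are spare. A *move* either adds one edge, or deletes one edge and adds two. The added edges must be coloured with spare colours. The result must be a linear forest with $t-1$ components if $t\ge2$, and a Hamilton cycle if $t=1$. We claim:

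(i) a move always exists, and if $t\ge2$ then some move keeps $e^*$;

(ii) if $F\supseteq F_0$ and $t>\Delta+\sqrt{2m}$, then some move keeps all of $F_0$.

Both claims are immediate if a spare colour contains a pair joining ends of different components or, when $t=1$, the two ends of $F$. Assume that this does not happen.

List the components one after another as $x_1,\dots,x_n$, and put $a=x_1$ and $b=x_n$. Take two spare colours $c,f$. Neither contains $ab$. Add the two Ore inequalities for $ab$. After exchanging $c$ and $f$ if necessary, we get
$$D:=d_c(a)+d_f(b)\ge n .$$
For an edge $e=x_ix_{i+1}$ of $F$, let
$$\omega(e)=\mathbf 1[x_{i+1}\in N_c(a)]+\mathbf 1[x_i\in N_f(b)]-1 .$$
By our assumption, both indicators vanish when $x_i$ and $x_{i+1}$ lie in different components. Therefore
$$\sum_{e\in E(F)}\omega(e)=D-n+t\ge t. \tag{4}$$
If $\omega(e)=1$, then deleting $e$ and adding $ax_{i+1}$ in colour $c$ and $x_ib$ in colour $f$ is a move. Indeed, the result is contained in the Hamilton cycle given by the switch at $i$. By (4) there are at least $t$ such edges $e$, which proves (i).

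Suppose (ii) fails, and note that $t\ge2$. Choose the first and last components in the list so that together they contain at most $2m/t$ edges of $F_0$. Make a second list by reversing each of the other components, and define $\omega'$ from it using the same $a,b,c,f$. Then $\omega'$ also satisfies (4), and $\omega,\omega'\le0$ outside $F_0$.

Put $\chi=\mathbf 1_{N_c(a)}+\mathbf 1_{N_f(b)}$. For an edge $xy$ in a middle component,
$$\omega(xy)+\omega'(xy)=\chi(x)+\chi(y)-2.$$
In the first and last components, the left side is at most $\chi(x)+\chi(y)$. Summing over $F_0$ and using (3) and (4) gives
$$2(D-n+t)\le\sum_x\chi(x)d_{F_0}(x)-2m+\frac{4m}t\le\frac{2m}{n}(D-n)+2\Delta+\frac{4m}{t}.$$
Since $m\le n$, we get $t\le\Delta+2m/t<\Delta+\sqrt{2m}$. This contradiction proves (ii).

Start from $F_0$, with isolated vertices added, and apply (ii) until $t\le\Delta+\sqrt{2m}$. Then apply (i) a further $t$ times to reach a Hamilton cycle. The last move does not delete $e^*$, since otherwise the cycle would be rainbow. ∎

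## 4. Absorbing the last colour

Fix a pair $e^*$ for which $L^*=L(e^*)$ is as large as possible. Lemma 5(a) gives $|L^*|\ge n/2$.

Let $H$ be the graph of pairs $e$ with $|L(e)|\ge\sqrt n$, and let $\alpha(H)$ be its independence number. For every pair $uv\notin H$,
$$\sum_c\big(d_c(u)+d_c(v)\big)\ge n(n-\sqrt n),\qquad\text{and hence}\qquad d_H(u)+d_H(v)\ge n-3\sqrt n. \tag{5}$$
The second inequality uses $\sum_c d_c(u)\le n\,d_H(u)+n^{3/2}$.

A *gadget* is a sequence $(u,a,z,b,v)$ of distinct vertices such that each of the sets
$$L(ua)\cap L(ub),\qquad L(za)\cap L(zb),\qquad L(bv)\cap L^*$$
has at least $\sqrt n$ elements. We regard it as the path $uazbv$. It *absorbs* the colour $c$ if $av\in G_c$.

**Lemma 7.** *Fix $0<\gamma<1/2$ and let $n$ be sufficiently large. If $\alpha(H)\le(1/2-\gamma)n$ and every colour is absorbed by at least $\gamma n^5$ gadgets, then there is a rainbow Hamilton cycle.*

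*Proof.* We choose a random forest containing many gadgets, and add edges of $H$ to make it evenly distributed.

*Weights.* A *piece* is a gadget or an edge of $H$. Given weights on the pieces, the *load* of a vertex $x$ is the sum, over all pieces, of the weight times the degree of $x$ in the piece.

Give each gadget weight $\gamma/(8n^4)$. The resulting load at $x$ is $1-\beta(x)$ for some $\beta(x)\in[1-\gamma,1]$. We will supply the remaining load with edges of $H$.

By (5), the vertices of degree at most one in $H$ are pairwise adjacent, so there are at most two of them. Add a loop at each of them, and let $N(S)$ denote the set of vertices with a neighbour in $S$ in the resulting graph. We claim that $\beta(N(S))\ge\beta(S)$ for every $S\subseteq V$.

The set $I=S\setminus N(S)$ is independent and loopless, and $N(I)\subseteq N(S)\setminus S$. So it suffices to show that $\beta(N(I))\ge|I|$. If $|I|=1$, then $\beta(N(I))\ge2(1-\gamma)\ge1$. If $|I|\ge2$, then (5) gives
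$$\beta(N(I))\ge(1-\gamma)\frac{n-3\sqrt n}2\ge\Big(\frac12-\gamma\Big)n\ge|I| .$$

By the weighted form of Hall's theorem, there is a nonnegative matrix $(w_{xy})$, supported on adjacent vertices, whose row and column sums are given by $\beta$. Give each edge $xy$ of $H$ weight $(w_{xy}+w_{yx})/2$, and discard the loops. Now every load is at most $1$, and all but at most two loads equal $1$.

*Sampling.* Put $p=n^{-3/4}$ and $\mu=pn=n^{1/4}$. Select each piece independently, with probability $p$ times its weight. The expected number of pairs of selected pieces that share a vertex is at most $np^2=o(1)$. The expected number of selected pieces meeting $e^*$ is at most $2p$. So with probability $1-o(1)$, the selected pieces and $e^*$ are vertex-disjoint and form a linear forest $F_0$.

For $S\subseteq V$, the total degree of $S$ in the selected pieces is a sum of independent variables in $[0,8]$, with mean $p|S|+O(p)$. By Chernoff's inequality, it deviates from its mean by more than $\mu^{2/3}$ with probability at most $\exp(-\Omega(\mu^{1/3}))$. Apply this to $V$ and to the $n^2$ sets $N_c(v)$. Also apply Chernoff's inequality to the number of selected gadgets absorbing each colour, whose mean is at least $\gamma^2\mu/8$. We obtain an outcome in which

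* $F_0$ has $m=O(\mu)$ edges and satisfies (3) with $\Delta=O(\mu^{2/3})$;
* every colour is absorbed by at least $\gamma^2\mu/16$ selected gadgets.

Since $m<\sqrt n$, we can colour $F_0-e^*$ greedily so that, in each selected gadget, $ua$ gets a colour from $L(ua)\cap L(ub)$ and $bv$ gets a colour from $L(bv)\cap L^*$.

*Absorption.* Suppose there is no rainbow Hamilton cycle, and let $C$ be given by Lemma 6. The colouring of $C-e^*$ has one spare colour $c$. Only $O(\mu^{2/3})$ edges of $F_0$ were lost. Hence $C$ contains a selected gadget $uazbv$ that absorbs $c$ and has its original colours $c_1,c_2,c_3,c_4$, in this order.

Replace this path by $ubzav$, with colours $c_1,c_3,c_2,c$. Then give $e^*$ the colour $c_4\in L^*$. The result is a rainbow Hamilton cycle. ∎

## 5. The structure when absorption fails

In this section and the next we consider sequences of collections with $n\to\infty$. All $o(\cdot)$ estimates are uniform over the vertices, pairs and colours concerned.

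Consider partitions $V=A\cup B$ and $[n]=X\cup Y$, where $X$ or $Y$ may be empty. A pair is *crossing* if it meets both $A$ and $B$, and *inner* otherwise. The *class* of a crossing pair is $X$, and the class of an inner pair is $Y$. A sequence of collections is *extremal* if it has such partitions with $|A|=n/2+o(n)$ and

**(E1)** there are $o(n^3)$ choices of a pair $e$ and a colour $c$ in its class with $e\notin G_c$;

**(E2)** $\sum_c e(G_c)\le(3/8+o(1))n^3$.

**Lemma 8.** *A sequence is extremal if either* (a) *$\alpha(H)\ge n/2-o(n)$, or* (b) *some colour $c$ is absorbed by only $o(n^5)$ gadgets.*

*Proof.* (a) Take a set $A$ that is independent in $H$ and has size $n/2-o(n)$. Put $B=V\setminus A$ and $X=[n]$. The graphs have at most $n^{5/2}$ edges inside $A$ in total, which gives (E2).

By (5), all but at most one $u\in A$ satisfy $\sum_cd_c(u)\ge n(n-\sqrt n)/2$. So the graphs have $(1/4-o(1))n^3$ crossing edges in total, out of at most $n^3/4$ possible. This gives (E1).

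(b) Let $q(a,b)$ be the number of vertices $u\ne a,b$ with $|L(ua)\cap L(ub)|\ge\sqrt n$. Let $T$ be the set of triples $(a,b,v)$ with $av\in G_c$, $b\ne v$ and $|L(bv)\cap L^*|\ge\sqrt n$. Up to an error $O(n^4)$, the sum $\sum_Tq(a,b)^2$ counts the gadgets absorbing $c$. By the Cauchy–Schwarz inequality, $\sum_Tq(a,b)=o(n^4)$.

Let $W_i$ count the quadruples $(a,u,b,v)\in V^4$ with $au,ub,bv\in G_i$ and $va\in G_c$. A quadruple counted for at least $\sqrt n$ colours $i\in L^*$ is also counted by $\sum_Tq(a,b)$. Thus
$$\sum_{i\in L^*}W_i\le n\sum_Tq(a,b)+n^{9/2}=o(n^5).$$

A graph of average degree $d$ has at least $d^4$ closed walks of length four. Hence $W_i\ge(2e(G_i\cap G_c)/n)^4$. For any two graphs on $V$, the symmetric difference of their edge sets satisfies
$$|G\triangle\overline{G'}|=2e(G\cap G')+\tbinom n2-e(G)-e(G'). \tag{6}$$
With Lemma 5(a), this gives $|G_i\triangle\overline{G_c}|\le nW_i^{1/4}$. By Hölder's inequality,
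$$\sum_{i\in L^*}|G_i\triangle\overline{G_c}|=o(n^3). \tag{7}$$

Since $|L^*|\ge n/2$, we may fix $i\in L^*$ with $W_i=o(n^4)$. Then $|G_i\triangle\overline{G_c}|=o(n^2)$, and so $e(G_c)=n^2/4+o(n^2)$.

Define $\sigma(x,y)=-1$ if $xy\in G_c$, and $\sigma(x,y)=1$ otherwise. Expectations below are over independent uniform vertices. Lemma 5(a) gives $\mathbb E_x|\mathbb E_y\sigma(x,y)|=o(1)$. Moreover,
$$\mathbb E\,(1+\sigma(a,u))(1+\sigma(u,b))(1+\sigma(b,v))(1-\sigma(v,a))=\frac{16W_i}{n^4}+o(1)=o(1).$$
Expand the product. Each nonempty proper subset of the edges of a 4-cycle has a vertex of degree one, so its term has expectation $o(1)$. Therefore
$$\mathbb E\,\sigma(a,u)\sigma(u,b)\sigma(b,v)\sigma(v,a)=1-o(1).$$

Fixing suitable $u$ and $b$, we get functions $\varphi,\psi:V\to\{\pm1\}$ with $\sigma(a,v)=\varphi(a)\psi(v)$ for all but $o(n^2)$ choices of $(a,v)$. Since $\sigma$ is symmetric, $(\mathbb E\varphi\psi)^2=1-o(1)$. So, for one fixed sign, $\sigma(a,v)=\pm\varphi(a)\varphi(v)$ for all but $o(n^2)$ choices of $(a,v)$. Since $\mathbb E\sigma=o(1)$, we also have $\mathbb E\varphi=o(1)$.

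Put $A=\varphi^{-1}(1)$ and $B=\varphi^{-1}(-1)$. Then $|A|=n/2+o(n)$ and $|\overline{G_c}\triangle K|=o(n^2)$, where $K$ consists either of all crossing pairs or of all inner pairs. By (7), $\sum_{j\in L^*}|G_j\triangle K|=o(n^3)$.

Every pair $e$ has $|L(e)|\le|L^*|$, so
$$\sum_{j\notin L^*}e(G_j\cap K)\le|L^*|\,e(K)-\sum_{j\in L^*}e(G_j\cap K)=o(n^3).$$
By (6) and Lemma 5(a), $\sum_{j\notin L^*}|G_j\triangle\overline K|=o(n^3)$. Thus (E1) and (E2) hold, where $X,Y$ are $L^*$ and its complement in the appropriate order. ∎

## 6. The extremal case

**Lemma 9.** *Every extremal sequence contains a collection with a rainbow Hamilton cycle.*

*Proof.* Pass to a subsequence in which each of $X,Y$ is either *small*, of size $o(n)$, or *large*, of size $\Omega(n)$.

By (E1) and Markov's inequality, we can choose a graph $\Gamma$ on $V$ and call all but $o(n)$ vertices and colours *good*, so that the following hold.

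**(G1)** Each good colour lies in a large class, and its graph misses $o(n^2)$ pairs of that class.

**(G2)** Each good vertex has degree $n-o(n)$ in $\Gamma$. Each edge of $\Gamma$ between good vertices is missing from only $o(n)$ graphs of its class.

The other vertices and colours are *bad*. We will move $o(n)$ vertices between $A$ and $B$, and $o(n)$ colours between $X$ and $Y$. Everything moved is declared bad, so (G1) and (G2) persist. Call an edge $e$ of $G_c$ *expected* if $c$ is in the class of $e$.

**Step 1: adjusting the partitions.** Fix a vertex $v$. By Lemma 5 and (E2), at most $(5/8+o(1))n$ colours $c$ have $d_c(v)\le n/20$. Hence $\sum_cd_c(v)\ge n^2/60$.

Count the expected edges at $v$ over all colours. For a good vertex this count is $(1/2-o(1))n^2$. Moving $v$ to the other side changes the class of every pair at $v$. Simultaneously move all bad vertices whose count is below $n^2/120$. Every count is now at least $n^2/120-o(n^2)$.

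If $Y$ is small, make one more adjustment. Name the sides so that $|A|\ge|B|$. As long as $|A|-|B|\ge2$ and some $v\in A$ has $\sum_c|N_c(v)\cap A|\ge n^2/120$, move $v$ to $B$. There are $o(n)$ such moves. The lower bound on the counts persists because $Y$ is small. At the end, $r:=|A|-|B|\ge0$, and
$$r\le1\quad\text{or}\quad\sum_c|N_c(v)\cap A|<n^2/120\ \text{ for all }v\in A. \tag{8}$$

Finally, in all cases, put each bad colour in $X$ if its graph has at least $n^2/100$ crossing edges, and in $Y$ otherwise. Each graph has at least $n^2/4$ edges, and each side spans $n^2/8+o(n^2)$ pairs. We therefore have:

**(P1)** For every vertex $v$, there are at least $n^2/200$ choices of a good vertex $u$ and a good colour $c$ such that $uv$ is an expected edge of $G_c$.

**(P2)** Each colour in $X$ has at least $n^2/100$ crossing edges. Each colour in $Y$ has at least $n^2/100$ edges inside each of $A$ and $B$.

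These properties allow greedy choices that avoid any $o(n)$ vertices and, in (P1), any $o(n)$ colours.

**Step 2: parity and balance.** We find a coloured matching $M$ with $o(n)$ edges that uses every bad colour and has the following two properties. Here $k$ is the number of crossing edges of $M$ plus the number of spare colours in $X$.

(i) $k$ is even and positive.

(ii) If $Y$ is small, then $e(M[A])-e(M[B])=|A|-|B|$.

*Suppose $Y$ is large.* There are two disjoint crossing edges with distinct colours from $Y$. To see this, take three graphs with colours in $Y$. Each is Hamiltonian, hence 2-connected, and so has two disjoint crossing edges. Let these be $a_1b_1,a_2b_2$ in the first graph, with $a_1,a_2\in A$. If the assertion fails, every crossing edge of the other two graphs meets both of these edges. Both graphs then contain $a_1b_2$ and $a_2b_1$, which gives the assertion after all.

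Take $j\in\{0,1,2\}$ of these two edges, where $|X|+j$ is even and positive. By (P2), add one expected edge for each remaining bad colour. Then $k=|X|+j$.

*Suppose $Y$ is small.* Every $G_c$ has at least $rn/16$ edges inside $A$. Indeed, a vertex of $A$ with degree at least $n/2$ has at least $r/2$ neighbours in $A$, so the claim holds if there are $n/4$ such vertices. Otherwise, Ore's condition gives a clique of more than $n/4$ vertices in $A$, which suffices since $r=o(n)$.

Greedily choose a matching of $r$ edges inside $A$ with distinct good colours. At each step, the spare good colours have at least $(1-o(1))rn^2/16$ edges inside $A$ in total. By (8), at most $rn^2/60$ of these meet previously chosen vertices, so the choice is possible.

If $|Y|$ is odd, use one colour $y\in Y$ as follows. If $r\ge1$, replace one matching edge by an edge of $G_y$ inside $A$, using (P2). If $r=0$, take a crossing edge of $G_y$, which exists because $G_y$ is connected.

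An even number of colours of $Y$ remain. By (P2), use half of them inside $A$ and half inside $B$, and use the bad colours of $X$ on crossing edges. This gives (ii). All colours of $Y$ are used, so $k=n-e(M[A])-e(M[B])$. This is positive and congruent to $n-r\equiv0\pmod 2$, giving (i).

**Step 3: covering the bad vertices.** By (P1), attach one pendant expected edge to each vertex of $M$, and two to each bad vertex outside $M$. Use a new good vertex and a new good colour each time.

The result is a coloured linear forest $F$ on $o(n)$ vertices. It contains all bad vertices, uses all bad colours, and has only good ends. The number of its crossing edges plus the number of spare colours in $X$ is still $k=|X|+o(n)$. Put $U=V\setminus V(F)$.

**Step 4: a cycle with the right number of crossing edges.** We find a Hamilton cycle $C\supseteq F$ in $K_V$ with exactly $k$ crossing edges, such that every edge of $E(C)\setminus E(F)$ meets $U$.

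Extend each path of $F$ at both ends by a new vertex of $U$, using an uncoloured pair of a large class. Regard all remaining vertices as one-vertex paths. Each path has type $AA$, $BB$ or $AB$, according to the sides of its ends. There are three cases.

* *$Y$ is small.* All edges added to $M$ are crossing. By (ii) and a degree count, there are equally many $AA$ and $BB$ paths, and this number is positive. Arrange them alternately in a cycle. Insert all the $AB$ paths at one junction, oriented so that every joining pair is crossing.

* *$X$ is small.* All edges added to $M$ are inner, so there are exactly $k$ paths of type $AB$. By (i), they can be joined into a cycle by inner pairs. Insert the $AA$ paths at a junction in $A$, and the $BB$ paths at a junction in $B$.

* *Both classes are large.* Join the nontrivial paths into a path $P$ on $o(n)$ vertices with both ends in $A$, adding end vertices if necessary. It has an even number $k_0=o(n)$ of crossing edges. The integer $j=(k-k_0)/2$ satisfies $1\le j\le n/2-\Omega(n)$. Split the remaining vertices of each side into $j$ nonempty blocks. Follow $P$ by these blocks, alternating between sides and starting with $B$, and close the cycle.

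In each case $C$ has the required properties. Call the edges of $E(C)\setminus E(F)$ *free*. In each class, the number of free edges equals the number of spare colours. This number is $0$ for a small class and $\Omega(n)$ for a large class.

**Step 5: colouring the free edges.** Permute the vertices of $U\cap A$ uniformly at random among their positions on $C$. Independently do the same for $U\cap B$. This preserves the properties in Step 4.

By (G2), the expected number of free edges outside $\Gamma$ is $o(n)$. For a spare colour $c$, let $Z_c$ count the free edges of its class that are not in $G_c$. All but $o(n)$ free edges have both ends in $U$, so (G1) gives $\mathbb EZ_c=o(n)$.

A transposition changes $Z_c$ by at most $4$. The bounded differences inequality for random permutations [13] therefore gives
$$\Pr\big(Z_c>\mathbb EZ_c+n^{2/3}\big)\le\exp(-\Omega(n^{1/3})).$$
Fix an outcome in which $o(n)$ free edges lie outside $\Gamma$ and every $Z_c$ is $o(n)$.

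Suppose a free edge outside $\Gamma$ remains, and let $x\in U$ be one of its ends. Choose $x'\in U$ on the same side, at distance at least three from $x$ on $C$, such that each of $x,x'$ is adjacent in $\Gamma$ to both cycle neighbours of the other. The vertex $x$ and its cycle neighbours are good, so (G2) excludes only $o(n)$ candidates. Exchanging $x$ and $x'$ reduces the number of free edges outside $\Gamma$. After $o(n)$ exchanges, all free edges lie in $\Gamma$ and every $Z_c$ is still $o(n)$.

For each large class, form the bipartite graph joining a free edge $e$ of that class to a spare colour $c$ of that class when $e\in G_c$. Its two sides have equal size $\Omega(n)$. Each of its vertices has $o(n)$ non-neighbours on the other side, by (G2) and the bound on $Z_c$. By Hall's theorem it has a perfect matching. These matchings extend the colouring of $F$ to all of $C$. ∎

*Proof of Theorem 1.* Suppose there are counterexamples for arbitrarily large $n$. Lemma 7 holds for every fixed $\gamma\in(0,1/2)$, so some subsequence of counterexamples satisfies (a) or (b) of Lemma 8. That subsequence is extremal, which contradicts Lemma 9. ∎

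## References

1. M. Anastos and D. Chakraborti, *Robust Hamiltonicity in families of Dirac graphs*, arXiv:2309.12607.
2. J. A. Bondy and V. Chvátal, *A method in graph theory*, Discrete Math. 15 (1976), 111–135.
3. C. Bowtell, P. Morris, Y. Pehova and K. Staden, *Universality for transversal Hamilton cycles*, arXiv:2310.04138.
4. P. Bradshaw, *Transversals and bipancyclicity in bipartite graph families*, Electron. J. Combin. 28(4) (2021), P4.25.
5. A. Chen and H. Chen, *Local Fan-type obstructions and Ore-type conditions for rainbow Hamiltonicity in graph systems*, arXiv:2610.13977.
6. Y. Cheng and K. Staden, *Stability of transversal Hamilton cycles and paths*, arXiv:2403.09913.
7. Y. Cheng, W. Sun, G. Wang and L. Wei, *Transversal Hamilton paths and cycles*, arXiv:2406.13998.
8. V. Chvátal, *On Hamilton's ideals*, J. Combin. Theory Ser. B 12 (1972), 163–168.
9. F. Joos and J. Kim, *On a rainbow version of Dirac's theorem*, Bull. London Math. Soc. 52 (2020), 498–504.
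10. L. Li, P. Li and X. Li, *Rainbow structures in a collection of graphs with degree conditions*, J. Graph Theory 104 (2023), 341–359.
11. Y. Li and R. Luo, *Ore's Theorem for rainbow Hamiltonian-connected graphs*, arXiv:2512.12143.
12. Liu, Chen and Ma, *Hamiltonian transversal and dipancyclic transversal* (2025); result as quoted in [5].
13. C. McDiarmid, *On the method of bounded differences*, Surveys in Combinatorics 1989, 148–188.
14. R. Montgomery, A. Müyesser and Y. Pehova, *Transversal factors and spanning trees*, Adv. Comb. (2022), Paper 3.
15. O. Ore, *Note on Hamilton circuits*, Amer. Math. Monthly 67 (1960), 55.
16. W. Sun, G. Wang and L. Wei, *Transversal structures in graph systems: a survey*, arXiv:2412.01121.
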